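\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak g}
\newcommand{\bl}{\mathfrak b}
\newcommand{\ul}{\mathfrak u}
\newcommand{\nl}{\mathfrak n}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sN}{\mathsf N}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Cohomology for small quantum groups via the Borel subalgebra}
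\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\zeta$ be the small quantum group of a complex simple Lie algebra at a root of unity of odd order $l$. Bendel, Nakano, Parshall and Pillen determined $\opH^\bullet(u_\zeta,\C)$ for $l$ at most the Coxeter number. Their proof rests on a type-by-type study, partly by computer, of the weights in an exterior algebra. We give a short proof of their theorem. The study of weights is replaced by the remark that $\rho$ is a shortest regular weight, and the cohomology is computed over the Borel subalgebra. The algebra structure is obtained without their additional hypothesis in types $B$ and $C$. We also prove the normality of four orbit closures in types $E_7$ and $E_8$ for which the original argument relied on unpublished work.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the restricted enveloping algebra attached to a simple, simply connected algebraic group in characteristic $p$. If $p$ exceeds the Coxeter number $h$, its cohomology is the coordinate algebra of the nullcone, by Friedlander--Parshall \cite{FP} and Andersen--Jantzen \cite{AJ}. Ginzburg and Kumar \cite{GK} obtained the same answer for Lusztig's small quantum group $u_\zeta$ at a root of unity of odd order $l>h$.

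The range $l\le h$ was treated by Bendel, Nakano, Parshall and Pillen \cite{BNPP}. The answer is governed by the set $\Phi_0$ of roots whose coroots have height divisible by $l$. Their starting point, which we keep, is to move $\Phi_0$ to a standard subsystem $\Phi_J$ by an element $w$ of the Weyl group, and to exploit the fact that $w\cdot0$ is a Steinberg weight for $\Phi_J$. They then construct a quantum nilradical, equip it with an adjoint action of Lusztig's parabolic subalgebra, and find the multiplicity of the Steinberg module in its cohomology. This last step occupies their Chapter~4. It needs separate arguments for the classical types, and computer calculations for each exceptional type and each $l$. Lin and Nakano \cite{LN} have since developed the same method for other coefficients. We know of no other proof of the theorem.

The proof given here differs in three respects.
\begin{itemize}
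\item The multiplicity calculation becomes one chain of inequalities, valid in all types (Lemma~\ref{key}). The weights that matter are regular, so they are at least as long as $\rho$, while Kostant's inequality \cite{Kos} says that they are at most as long.
\item No quantum nilradical and no parabolic adjoint action are used. We work with a quotient of the negative part of the De Concini--Kac algebra. The Levi factor is needed only to show that a set of weights is $W_J$-stable (Lemma~\ref{symmetry}).
\item The multiplication is read off from a cyclic module over the cohomology of the Borel subalgebra. This removes the condition $l>3$ imposed for the algebra structure in types $B$ and $C$ in \cite{BNPP}.
\end{itemize}

The theorem is stated in Section~1. Sections~2 and~3 prepare the quantum groups and the combinatorics, and Section~4 computes the cohomology. Section~5 contains no quantum groups. It identifies the answer with the coordinate algebra of an orbit closure. For this, \cite[\S3.5]{BNPP} quotes published normality theorems and, for four orbits, a private communication from Sommers. We quote the published theorems outside type $E$, and give a proof in type $E$ along the lines of Broer \cite{Br1} and Sommers \cite{So1}.

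\section{Notation and Statement of the Theorem}

\subsection{Notation}
Let $G$ be a complex simple, simply connected group with Lie algebra $\gl$, and let $\Phi\supset\Phi^+\supset\Pi$ be its roots, positive roots and simple roots, numbered as in \cite{Bo}. Write $X\supseteq Q$ for the weight and root lattices, $W$ for the Weyl group and $\ell$ for its length function. The fundamental weights are $\varpi_i$, their sum is $\rho$, and $\varpi_0=0$. Put $w\cdot0=w\rho-\rho$. Short roots have $|\alpha|^2=\langle\alpha,\alpha\rangle=2$. A weight is \emph{regular} if it is orthogonal to no root.

Let $B$ be the Borel subgroup corresponding to the negative roots, and $\ul$ the nilradical of its Lie algebra $\bl$. A subset $J\subseteq\Pi$ determines a subsystem $\Phi_J$, its Weyl group $W_J$ with longest element $w_J$, and a parabolic subgroup $P_J\supseteq B$ with Levi factor $L_J$ and nilradical $\ul_J$. The characters of $P_J$ form the group $X(P_J)$ of weights orthogonal to $J$. For $\chi\in X(P_J)$ put
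\[
\cH^i(J,\chi)=R^i\ind_{P_J}^G\bigl(S^\bullet(\ul_J^*)\otimes\chi\bigr)=R^i\ind_{B}^G\bigl(S^\bullet(\ul_J^*)\otimes\chi\bigr).
\]
Thus $\cH^0(J,0)=\C[G\times^{P_J}\ul_J]$. We use Broer's vanishing theorem \cite[Thm.~2.2]{Br1}:
\begin{equation}\label{broer}
\cH^i(J,\chi)=0\quad\text{if $i>0$ and $\chi\in X(P_J)$ is dominant.}
\end{equation}

\subsection{The main theorem}
The odd bad primes are $3$ in the exceptional types, and also $5$ in type $E_8$. The following hypothesis is in force throughout.

\begin{assump}
The integer $l>1$ is odd, is not a bad prime for $\Phi$, and is prime to $3$ in type $G_2$.
\end{assump}

Let $\zeta\in\C$ be a primitive $l$th root of unity, and put
\[
\Phi_0=\{\alpha\in\Phi:\langle\rho,\alpha^\vee\rangle\in l\mathbb Z\},\qquad \Phi_0^+=\Phi_0\cap\Phi^+ .
\]
By Lemma~\ref{levi} there are $w\in W$ and $J\subseteq\Pi$ with $w(\Phi_0^+)=\Phi_J^+$. Fix such a pair, and set $\cN(\Phi_0)=G\cdot\ul_J$.

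\begin{theorem}[{cf.\ \cite[Thm.~1.2.3]{BNPP}}]\label{main}\
\begin{itemize}
\item[(a)] $\opH^{2\bullet+1}(u_\zeta,\C)=0$.
\item[(b)] The even cohomology is as follows.
\begin{itemize}
\item[(i)] Exclude type $A_n$ with $l\mid n+1$ and type $E_6$ with $l=9$. Then, as graded $G$-algebras,
\[
\opH^{2\bullet}(u_\zeta,\C)\cong\ind_{P_J}^GS^\bullet(\ul_J^*)=\C[G\times^{P_J}\ul_J].
\]
Unless $\Phi$ has type $E_8$ and $l\in\{7,9\}$, this algebra is $\C[\cN(\Phi_0)]$.
\item[(ii)] In type $A_n$ with $n+1=l(m+1)$, there is an isomorphism of $G$-modules
\[
\opH^{2\bullet}(u_\zeta,\C)\cong\bigoplus_{t=0}^{l-1}\ind_{P_J}^G\Bigl(S^{\bullet-(m+1)t(l-t)/2}(\ul_J^*)\otimes\varpi_{t(m+1)}\Bigr).
\]
\item[(iii)] In type $E_6$ with $l=9$ we may take $J=\{\alpha_4\}$, and as $G$-modules
\[
\opH^{2\bullet}(u_\zeta,\C)\cong\ind_{P_J}^G\Bigl(S^\bullet(\ul_J^*)\oplus\bigl(S^{\bullet-6}(\ul_J^*)\otimes(\varpi_1\oplus\varpi_6)\bigr)\Bigr).
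\]
\end{itemize}
\end{itemize}
\end{theorem}

\section{Quantum Groups and Induction}

This section sets up two standard tools: a map $\ul^*\to\opH^2(u_\zeta(\bl),\C)$, and a spectral sequence leading from $u_\zeta(\bl)$ to $u_\zeta$. Neither depends on the size of $l$.

\subsection{The two integral forms}\label{forms}
Let $\cA$ be the localization of $\C[q]$ at $q=\zeta$. In the generic quantum enveloping algebra, let $\cU_\cA$ be the $\cA$-subalgebra generated by the $E_\alpha,F_\alpha,K_\alpha^{\pm1}$ ($\alpha\in\Pi$), and let $U_\cA\supset\cU_\cA$ be the one generated by the divided powers and the $K_\alpha^{\pm1}$. Setting $q=\zeta$ and $K_\alpha^l=1$ gives the De Concini--Kac algebra $\cU$ and Lusztig's algebra $U_\zeta$. The image of $\cU\to U_\zeta$ is $u_\zeta$. Superscripts $-,0,+$ denote the triangular parts, and $u_\zeta(\bl)=u_\zeta^-u_\zeta^0$. Modules over $U_\zeta$ and $U_\zeta(\bl)$ are integrable of type~1. The algebra $u_\zeta^0$ is semisimple, and it acts trivially on a weight $\mu$ exactly when $\mu\in lX$.

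Define root vectors $E_\beta,F_\beta$ ($\beta\in\Phi^+$) from a reduced expression of $w_\Pi$ that begins with one of $w_J$. We use the following facts from \cite{DK,DP,L}.
\begin{itemize}
\item[(Q1)] Lusztig's automorphisms $T_\alpha$ preserve both forms and act on weights by $s_\alpha$. The ordered monomials in the root vectors are bases of $\cU_\cA^\pm$.
\item[(Q2)] The elements $E_\beta^l,F_\beta^l$ are central in $\cU$ and generate the kernel of $\cU\to u_\zeta$.
\item[(Q3)] The monomial basis defines a filtration of $\cU^-$ such that, in the associated graded algebra, the $F_\beta$ commute up to powers of $\zeta$.
\item[(Q4)] The Frobenius map $\Fr$ identifies $U_\zeta/\!/u_\zeta$ with the enveloping algebra of $\gl$, and likewise for $\bl$. The element $f_\beta=\Fr(F_\beta^{(l)})$ spans the root space $\gl_{-\beta}$.
\end{itemize}
Through $\Fr$, the group $G$ acts on the algebra $\opH^\bullet(u_\zeta,\C)$, and $B$ acts on
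\begin{equation}\label{borelcoh}
\opH^\bullet(u_\zeta(\bl),\mu)=\bigoplus_{\nu\in X}\opH^\bullet(u_\zeta^-,\C)_{l\nu-\mu}\qquad(\mu\in X).
\end{equation}
The summand indexed by $\nu$ is the $\nu$-weight space for $B$.

\subsection{Classes of degree two}
Let $I$ be the kernel of $\cU^-\to u_\zeta^-$, and let $\cU^-_+$ be the augmentation ideal. The central extension
\begin{equation}\label{extension}
0\to I/\cU^-_+I\to\cU^-/\cU^-_+I\to u_\zeta^-\to0
\end{equation}
has a kernel with basis $\{F_\beta^l\}$. Write its class as $\sum_\beta\xi_\beta\otimes F_\beta^l$. By \eqref{borelcoh}, $\xi_\beta$ is an element of weight $\beta$ in $\opH^2(u_\zeta(\bl),\C)$. The next lemma is a form of results in \cite{DKP} and \cite[\S2.9]{ABG}.

\begin{lem}\label{classes}
There is a homomorphism of $B$-algebras $S^\bullet(\ul^*)\to\opH^{2\bullet}(u_\zeta(\bl),\C)$ which maps the $\beta$-weight space of $\ul^*$ onto $\C\xi_\beta$. It makes each $\opH^\bullet(u_\zeta(\bl),\mu)$ a $B$-equivariant $S^\bullet(\ul^*)$-module.
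\end{lem}

\begin{proof}
Let $\alpha\in\Pi$. The quantum factorial $[l]_\alpha^!$ has a simple zero at $\zeta$, and $F_\alpha^l$ is central in $\cU$. Hence $\partial_\alpha=[F_\alpha^{(l)},-]$ preserves $\cU_\cA^-$. It induces compatible derivations of $\cU^-$ and $u_\zeta^-$, and so acts on \eqref{extension}.

For a $U_\zeta(\bl)$-module $V$, the pair $(\partial_\alpha,F_\alpha^{(l)})$ acts on the cochains of $u_\zeta^-$ with values in $V$. The resulting operator on $\opH^\bullet(u_\zeta(\bl),V)$ is $f_\alpha$, since both are endomorphisms of a universal $\delta$-functor and they agree in degree $0$. In particular products are $B$-equivariant. Moreover $\partial_\alpha$ annihilates the class of \eqref{extension}: if $s$ is a linear section, then $\partial_\alpha$ sends the cocycle $s(a)s(b)-s(ab)$ to the coboundary of $\partial_\alpha s-s\partial_\alpha$.

It remains to identify $I/\cU^-_+I$ with $\ul$. Lift $z\in I$ to $\tilde z\in\cU_\cA^-$ with zero constant term. Then $\tilde z\in(q-\zeta)U_\cA^-$, and we put
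\[
\phi(z)=\Fr\bigl(\tilde z/(q-\zeta)\bigr).
\]
As $\Fr$ kills the image of $\cU^-_+$, this does not depend on the lift and vanishes on $\cU^-_+I$. By construction $\phi(\partial_\alpha z)=[f_\alpha,\phi(z)]$, and $\phi(F_\beta^l)$ is a nonzero multiple of $f_\beta$. So the class of \eqref{extension} is a $B$-map $\ul^*\to\opH^2(u_\zeta(\bl),\C)$. It extends to $S^\bullet(\ul^*)$ because the cohomology of a Hopf algebra is graded-commutative.
\end{proof}

\subsection{A spectral sequence}
Write $\opH^0_\zeta$ for induction from $U_\zeta(\bl)$ to $U_\zeta$. We need two further facts.
\begin{itemize}
\item[(Q5)] Injective modules over $U_\zeta$ and $U_\zeta(\bl)$ remain injective over $u_\zeta$ and $u_\zeta(\bl)$ \cite{APW,AW}.
\item[(Q6)] $R^i\opH^0_\zeta(w\cdot0)$ is $\C$ for $i=\ell(w)$ and zero otherwise. This is the case of the minimal dominant weight $0$ in Andersen's work on strong linkage \cite[\S3]{A}.
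\end{itemize}
From now on put $\lambda=w\cdot0$ and $M^\bullet=\opH^\bullet(u_\zeta(\bl),\lambda)$. The following spectral sequence is that of \cite{AJ,GK}. We recall its construction in order to identify the edge map.

\begin{prop}\label{ss}
There is a spectral sequence of $G$-modules
\[
E_2^{i,j}=R^i\ind_B^GM^j\ \Rightarrow\ \opH^{i+j-\ell(w)}(u_\zeta,\C).
\]
Under Frobenius reciprocity, its edge map $\opH^n(u_\zeta,\C)\to\ind_B^GM^{n+\ell(w)}$ corresponds to $a\mapsto e\cdot\res(a)$ for some $e\in M^{\ell(w)}$.
\end{prop}

\begin{proof}
The functors $\opH^0_\zeta(-)^{u_\zeta}$ and $\ind_B^G\bigl((-)^{u_\zeta(\bl)}\bigr)$ are isomorphic, both being right adjoint to pull-back from $G$ to $U_\zeta(\bl)$. Apply them to an injective resolution $\lambda\to I^\bullet$. By (Q5) and (Q6), $\opH^0_\zeta(I^\bullet)$ is a complex of injective $u_\zeta$-modules quasi-isomorphic to $\C[-\ell(w)]$. This gives the abutment. The complex $(I^\bullet)^{u_\zeta(\bl)}$ consists of injective $B$-modules and has cohomology $M^\bullet$. This gives the $E_2$-term. The edge map is adjoint to the map induced by the evaluation $\opH^0_\zeta(I^\bullet)\to I^\bullet$. In the derived category of $u_\zeta(\bl)$, evaluation is a morphism $\C[-\ell(w)]\to\lambda$, and we take this to be $e$.
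\end{proof}

\section{Combinatorics of $\Phi_0$}

We first check that $w$ and $J$ exist and that $\lambda$ is a Steinberg weight. The central point is Lemma~\ref{key}. The section ends by locating the exceptions in Theorem~\ref{main}.

\subsection{The subset $J$}

\begin{lem}\label{levi}
There are $w\in W$ and $J\subseteq\Pi$ with $w(\Phi_0^+)=\Phi_J^+$.
\end{lem}

\begin{proof}
It suffices to arrange $w(\Phi_0)=\Phi_J$, since we may then adjust $w$ by $W_J$. The torsion of $\mathbb Z\Phi^\vee/\mathbb Z\Phi_0^\vee$ involves only bad primes \cite[I.4]{SS}. If none of these divides $l$, then $\Phi_0=\Phi\cap\mathbb Q\Phi_0$, and \cite[VI.1.7, Prop.~24]{Bo} applies.

Otherwise $\Phi$ is exceptional and $l\ge9$, and either $2l\ge h$ or we are in type $E_8$ with $l=9$. Any set of pairwise incomparable positive roots is $W$-conjugate to a set of simple roots \cite{So2}. So the coroots of height $l$ have the form $w^{-1}(J^\vee)$, and $w^{-1}(\Phi_J)\subseteq\Phi_0$. Equality is clear if $2l\ge h$. In $E_8$ the roots of height $9$ are
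\[
11222100,\ 11121111,\ 01122210;\qquad 11221110,\ 01122111;\qquad 11122110.
\]
They form a diagram $A_3+A_2+A_1$, which has $10$ positive roots. There are $6+3+1$ roots of height $9$, $18$ or $27$, so equality holds again.
\end{proof}

The subsystems $\Phi_0^\vee$ are classified for all $l$ by Polo \cite{P}. The product in the next proof is the inverse of a constant of Nadimpalli, Pattanayak and Prasad which is studied there.

\begin{lem}\label{steinberg}
If $x\in W$ and $x(\Phi_0^+)=\Phi_J^+$, then $\langle x\rho,\alpha^\vee\rangle=l$ for all $\alpha\in J$.
\end{lem}

\begin{proof}
These numbers are positive multiples of $l$. Subtracting multiples of fundamental weights, choose $\eta\in x\rho+lX$ with $\langle\eta,\alpha^\vee\rangle=l$ for all $\alpha\in J$. By Weyl's character formula,
\[
\prod_{\alpha\in\Phi^+}\frac{1-t^{\langle\eta,\alpha^\vee\rangle}}{1-t^{\langle x\rho,\alpha^\vee\rangle}}\in\mathbb Z[t,t^{-1}].
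\]
Let $t\to\zeta$. The factors with $\alpha\notin\Phi_J$ tend to $1$. The others tend to the rational numbers $\langle\eta,\alpha^\vee\rangle/\langle x\rho,\alpha^\vee\rangle\in(0,1]$. Their product is an algebraic integer, so each of them equals $1$.
\end{proof}

\subsection{Comparing lengths}
For $S\subseteq\Phi^+$ let $\langle S\rangle$ be the sum of the roots in $S$. We recall two classical facts (cf.\ \cite{Kos}).
\begin{itemize}
\item[(L1)] A regular weight $\eta$ has $|\eta|\ge|\rho|$, with equality only if $\eta\in W\rho$. Indeed, it is conjugate to $\rho+\mu$ with $\mu$ dominant.
\item[(L2)] We have $|\rho-\langle S\rangle|\le|\rho|$. For $x\in W$ there is exactly one $S$ with $\rho-\langle S\rangle=x\rho$, and it has $\ell(x)$ elements. Indeed, the $\rho-\langle S\rangle$ are the weights, with multiplicity, of the simple $\gl$-module of highest weight $\rho$.
\end{itemize}
Define
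\[
\Omega=\{x\in W: x\rho\in w\rho+lX\text{ and $x\rho$ is $J$-dominant}\},\qquad \nu_x=(w\rho-x\rho)/l .
\]
Every $x\in\Omega$ satisfies $x(\Phi_0^+)=\Phi_J^+$. Hence $\nu_x\in X(P_J)$ by Lemma~\ref{steinberg}.

\begin{lem}\label{key}
Let $\nu\in X$ be such that $-\nu$ is $J$-dominant. Suppose that
\[
l\nu-\lambda=\langle S\rangle+l\beta\qquad\text{with }S\subseteq\Phi^+,\ \beta\in\mathbb NJ .
\]
Then $\beta=0$, and for some $x\in\Omega$ we have $\nu=\nu_x$ and $\rho-\langle S\rangle=x\rho$.
\end{lem}

\begin{proof}
Put $\eta=w\rho-l\nu$, so that $\eta+l\beta=\rho-\langle S\rangle$. The integer $\langle\eta,\alpha^\vee\rangle$ is positive for $\alpha\in\Phi_J^+$, and is nonzero modulo $l$ for $\alpha\notin\Phi_J$. Thus $\eta$ is regular and $\langle\eta,\beta\rangle\ge0$. Therefore
\[
|\rho|^2\ \ge\ |\eta+l\beta|^2\ \ge\ |\eta|^2+l^2|\beta|^2\ \ge\ |\rho|^2+l^2|\beta|^2 .
\]
So $\beta=0$, and $\eta\in W\rho$ by (L1).
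\end{proof}

\subsection{The set $\Omega$}

\begin{lem}\label{omega}
The classes of the $\nu_x$ $(x\in\Omega)$ are distinct and form a subgroup of $X/Q$ killed by $l$. All the lengths $\ell(x)$ have the same parity. Moreover $\Omega=\{w\}$, unless $\Phi$ has type $A_n$ with $l\mid n+1$ or type $E_6$ with $l=9$.
\end{lem}

\begin{proof}
We have $\Omega=w\Gamma$, where $\Gamma$ is the group of those $y\in W$ that preserve both $\rho+lX$ and $\Phi_0^+$. As $W$ acts trivially on $X/Q$, the map $y\mapsto\nu_{wy}+Q=(\rho-y\rho)/l+Q$ is a homomorphism. Its image is killed by $l$. If $y$ is in its kernel, then $y$ is the linear part of an element of $W\ltimes lQ$ fixing $\rho$. This stabilizer is generated by reflections, so $y$ lies in the Weyl group of $\Phi_0$. Since $y$ preserves $\Phi_0^+$, we get $y=1$. In particular $|\Gamma|$ is odd, and the sign character is trivial on $\Gamma$.

Suppose $1\ne y\in\Gamma$, and write $y\rho=\rho-l\nu$. Then $|X/Q|$ has an odd prime factor, so the type is $A_n$ or $E_6$. Here $\varpi_1$ is minuscule and generates $X/Q$, whence $\langle\varpi_1,\nu\rangle\notin\mathbb Z$. Consider
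\[
\sum_{\mu\in W\varpi_1}e^{2\pi i\langle\mu,\rho\rangle/l}.
\]
Replacing $\rho$ by $y\rho$ leaves this sum unchanged, and also multiplies it by $e^{-2\pi i\langle\varpi_1,\nu\rangle}\ne1$. So the sum is zero. By Weyl's formula, this says that $e^{2\pi i/l}$ is a root of
\[
\frac{1-t^{n+1}}{1-t}\quad\text{in type }A_n,\qquad\frac{(1-t^9)(1-t^{12})}{(1-t)(1-t^4)}\quad\text{in type }E_6 .
\]
As $l$ is odd, and $l\ne3$ in type $E_6$, the result follows.
\end{proof}

\begin{lem}\label{special}
In the two excepted cases, $w$ can be chosen so that the pairs $(\nu_x,\ \ell(x)-\ell(w))$, $x\in\Omega$, are as follows.
\begin{itemize}
\item[(a)] Type $A_n$, $n+1=ld$: the pairs $(\varpi_{td},\ dt(l-t))$ for $0\le t<l$.
\item[(b)] Type $E_6$, $l=9$, $J=\{\alpha_4\}$: the pairs $(0,0)$, $(\varpi_1,12)$, $(\varpi_6,12)$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{omega}, $|\Omega|\le l$ in (a) and $|\Omega|\le3$ in (b). So it suffices to exhibit these elements. Recall that $\ell(x)$ counts the positive roots that pair negatively with $x\rho$.

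(a) (Cf.\ \cite[\S6]{AJ}, \cite[\S4.8]{BNPP}.) Here $L_J$ has $l$ blocks of size $d$. Write weights modulo constant vectors, so that $\rho=(n,n-1,\dots,0)$. Let $[a]$ be the block $(a,a-l,\dots,a-(d-1)l)$, and take $w\rho=([n],[n-1],\dots,[n-l+1])$. Then
\[
w\rho-l\varpi_{td}=([n-l],\dots,[n-l-t+1],\ [n-t],\dots,[n-l+1]).
\]
Its entries are consecutive integers in some order, so it equals $x\rho$ with $x\in\Omega$. If $[a]$ precedes $[b]$ and $0<|a-b|<l$, the two blocks contribute $\binom d2$ inversions when $a>b$, and $\binom d2+d$ when $a<b$. The second case occurs $t(l-t)$ times.

(b) For $w=s_3s_1s_2s_5s_4s_6s_5s_3$, as in \cite[\S A.1]{BNPP}, we have $w\rho=(2,-4,-4,9,-4,2)$ in the basis of fundamental weights. Its values on the sixteen positive roots involving $\alpha_1$ are
\[
-2,\,-1,\,1,\,2,\,2,\,3,\,3,\,4,\,5,\,6,\,6,\,7,\,7,\,8,\,10,\,11 .
\]
Subtracting $9\varpi_1$ lowers these by $9$ and changes no other value on $\Phi^+$. This permutes the absolute values, so $w\rho-9\varpi_1$ is regular and has length $|\rho|$. By (L1) it equals $x\rho$ with $x\in\Omega$. Exactly twelve values become negative. The diagram automorphism gives $\varpi_6$.
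\end{proof}

\section{The Algebra $\opH^\bullet(u_\zeta,\C)$}

We compute $M^\bullet$ by passing through the algebra
\[
\sN=\cU^-/(F_\beta^l:\beta\in\Phi_J^+),
\]
which lies between $\cU^-$ and $u_\zeta^-$. For any graded quotient $\sN'$ of $\cU^-$, put
\[
M^\bullet(\sN')=\bigoplus_{\nu\in X}\opH^\bullet(\sN',\C)_{l\nu-\lambda},
\]
and give the summand indexed by $\nu$ the weight $\nu$. By \eqref{borelcoh}, $M^\bullet=M^\bullet(u_\zeta^-)$.

\subsection{The intermediate algebra}

\begin{lem}\label{symmetry}
The set of weights of $M^\bullet(\sN)$ is $W_J$-stable.
\end{lem}

\begin{proof}
Take the subalgebra of $\cU$ generated by $\cU^-$, $\cU^0$ and the $E_\alpha$ with $\alpha\in J$. Let $\mathsf P$ be its quotient by the $E_\beta^l,F_\beta^l$ with $\beta\in\Phi_J^+$. Then $\mathsf P$ is free of rank $l^{|\Phi_J^+|}$ over its subalgebra $\mathsf B=\sN\rtimes u_\zeta^0$. Killing the weights outside $\mathbb ZJ$ maps $\mathsf P$ onto the small quantum group $u_\zeta(\mathfrak l_J)$ of the Levi factor.

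By Lemma~\ref{steinberg}, $\langle\lambda,\alpha^\vee\rangle=l-1$ for $\alpha\in J$. So the simple $X$-graded $u_\zeta(\mathfrak l_J)$-module $\St$ of highest weight $\lambda$ is a Steinberg module: it has dimension $l^{|\Phi_J^+|}$ and a $W_J$-invariant character \cite{AW}. Regard it as a $\mathsf P$-module. The projection $\St\to\lambda$ induces a nonzero map $\St\to\Hom_{\mathsf B}(\mathsf P,\lambda)$, which is an isomorphism by simplicity and dimension. Shapiro's lemma now gives
\[
M^\bullet(\sN)_\nu=\Ext^\bullet_{\mathsf B}(\C,\lambda)_{l\nu}=\Ext^\bullet_{\mathsf P}(\C,\St)_{l\nu}.
\]

Let $\alpha\in J$. The defining formulas for $T_\alpha^{\pm1}$ show that they preserve the subalgebra above, as well as its Levi part $\cU(\mathfrak l_J)$. They also preserve the ideal defining $\mathsf P$, because it is generated by the kernel of $\cU(\mathfrak l_J)\to U_\zeta$. So $T_\alpha$ is an automorphism of the augmented algebra $\mathsf P$. Twisting $\St$ by $T_\alpha$, and its grading by $s_\alpha$, gives a simple $u_\zeta(\mathfrak l_J)$-module with the same character, which is therefore $\St$ again. Hence $M^\bullet(\sN)_\nu\cong M^\bullet(\sN)_{s_\alpha\nu}$.
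\end{proof}

\begin{prop}\label{intermediate}
The space $M^\bullet(\sN)$ has a basis indexed by $x\in\Omega$, whose element with index $x$ has weight $\nu_x$ and degree $\ell(x)$.
\end{prop}

\begin{proof}
By (Q3), $\operatorname{gr}\sN$ is a twisted tensor product of the algebras $\C[F_\beta]/(F_\beta^l)$ for $\beta\in\Phi_J^+$ and $\C[F_\beta]$ for the other positive roots. Tensoring the minimal resolutions of $\C$ over these factors shows that $\opH^\bullet(\operatorname{gr}\sN,\C)$ has a basis indexed by subsets $S\subseteq\Phi^+$ together with integers $n_\beta\ge0$ ($\beta\in\Phi_J^+$). Such a basis element has degree $|S|+2\sum n_\beta$ and weight $\langle S\rangle+l\sum n_\beta\beta$. The reduced bar complex is finite dimensional in each weight, so the filtration gives a convergent spectral sequence $\opH^\bullet(\operatorname{gr}\sN,\C)\Rightarrow\opH^\bullet(\sN,\C)$.

By Lemma~\ref{symmetry}, each weight of $M^\bullet(\sN)$ is $W_J$-conjugate to a weight $\nu$ of $M^\bullet(\sN)$ with $-\nu$ $J$-dominant. By Lemma~\ref{key}, $\nu=\nu_x$ for some $x\in\Omega$. As $W_J$ fixes $\nu_x$, no other weights occur. Conversely, Lemma~\ref{key} and (L2) show that $l\nu_x-\lambda$ occurs exactly once in $\opH^\bullet(\operatorname{gr}\sN,\C)$, in degree $\ell(x)$. So it survives the spectral sequence.
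\end{proof}

\subsection{The Borel subalgebra}
The remaining central elements are divided out one at a time, as in \cite[\S2.4]{GK} and \cite[\S5.3]{BNPP}.

\begin{theorem}\label{borel}
As graded $B$-equivariant $S^\bullet(\ul^*)$-modules,
\[
M^\bullet\cong\bigoplus_{x\in\Omega}S^{(\bullet-\ell(x))/2}(\ul_J^*)\otimes\nu_x ,
\]
where a symmetric power is zero unless its exponent is a nonnegative integer.
\end{theorem}

\begin{proof}
List $\Phi^+\setminus\Phi_J^+$ as $\beta_1,\dots,\beta_k$. Put $\sN_0=\sN$ and $\sN_i=\sN_{i-1}/(F_{\beta_i}^l)$, so that $\sN_k=u_\zeta^-$. By (Q1) and (Q2), $F_{\beta_i}^l$ is a central non-zero-divisor in $\sN_{i-1}$. The change of rings spectral sequence therefore has two rows. Its differential is, up to sign, multiplication by the class of the central extension
\[
\sN_{i-1}/F_{\beta_i}^l(\sN_{i-1})_+\to\sN_i ,
\]
and this class is the inflation of $\xi_{\beta_i}$. Taking the weights in $lX-\lambda$, we get exact sequences
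\[
\cdots\to M^{n-2}(\sN_i)\xrightarrow{\ \xi_{\beta_i}\ }M^n(\sN_i)\to M^n(\sN_{i-1})\to M^{n-1}(\sN_i)\to\cdots .
\]

By Proposition~\ref{intermediate} and Lemma~\ref{omega}, $M^n(\sN_0)=0$ unless $n\equiv\ell(w)\pmod 2$. Induction on $i$, and then on $n$, gives the same for every $\sN_i$. So the sequences break into short exact sequences. That is, $\xi_{\beta_k},\dots,\xi_{\beta_1}$ is a regular sequence on $M^\bullet$ with quotient $M^\bullet(\sN)$. Hence $M^\bullet$ is free over the polynomial algebra on the $\xi_{\beta_i}$, with generators $e_x$ of weight $\nu_x$ and degree $\ell(x)$.

Since the $\nu_x$ are distinct modulo $Q$, the summand generated by $e_x$ is the sum of the weight spaces in $\nu_x+Q$. It is therefore stable under $B$ and $S^\bullet(\ul^*)$. Its lowest degree part $\C e_x$ is a $B$-submodule. For $\beta\in\Phi_J^+$ we have $e_x\xi_\beta=0$, because $\nu_x+\beta$ is not a weight in degree $\ell(x)+2$. So this summand is $S^\bullet(\ul_J^*)\otimes\nu_x$.
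\end{proof}

\subsection{Proof of Theorem~\ref{main}, I}
In cases (ii) and (iii) choose $w$ as in Lemma~\ref{special}. In case (i), $\Omega=\{w\}$ by Lemma~\ref{omega}. Thus every $\nu_x$ is a dominant character of $P_J$. By Theorem~\ref{borel} and \eqref{broer}, the spectral sequence of Proposition~\ref{ss} collapses, and its edge map is an isomorphism of $G$-modules
\[
\opH^n(u_\zeta,\C)\cong\bigoplus_{x\in\Omega}\ind_{P_J}^G\Bigl(S^{(n+\ell(w)-\ell(x))/2}(\ul_J^*)\otimes\nu_x\Bigr).
\]
By Lemmas~\ref{omega} and~\ref{special}, this gives (a), (b)(ii), (b)(iii), and the first isomorphism of (b)(i) at the level of $G$-modules.

Now consider products in case (i). The class $e$ of Proposition~\ref{ss} is nonzero, since the edge map is injective. So $e$ is a multiple of $e_w$, and it generates $M^\bullet$ over the graded-commutative algebra $R=\opH^\bullet(u_\zeta(\bl),\C)$. By Theorem~\ref{borel}, the map $S^\bullet(\ul^*)\to R$ induces an isomorphism of $B$-algebras $S^\bullet(\ul_J^*)\cong R/\operatorname{Ann}(e)$. Identify this quotient with $eR=M^\bullet$. Then $a\mapsto e\cdot\res(a)$ becomes the algebra homomorphism
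\[
\opH^\bullet(u_\zeta,\C)\xrightarrow{\ \res\ }R\longrightarrow R/\operatorname{Ann}(e)=S^\bullet(\ul_J^*).
\]
Its adjoint, the edge map, is thus an isomorphism of $G$-algebras. This proves the theorem apart from the last sentence of (b)(i). \qed

\section{The Variety $\cN(\Phi_0)$}

Call $K\subseteq\Pi$ \emph{full} if the map $\C[\gl]\to\cH^0(K,0)$ induced by the moment map $G\times^{P_K}\ul_K\to\gl$ is surjective. The image is always $\C[G\cdot\ul_K]$, so we must show that $J$ is full. The moment map is proper and generically finite. Hence $K$ is full if and only if the moment map is birational onto $G\cdot\ul_K$ and this variety is normal. The empty set is full, since the nullcone is normal and the Springer resolution is birational.

\subsection{Changing the parabolic subgroup}
Case (2) of the next lemma is contained in a theorem of Sommers \cite{So3}; see also \cite[\S2]{JS}. The proof uses the familiar one-parameter deformation of a cotangent bundle.

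\begin{lem}\label{move}
Let $\gamma\in\Pi\setminus K$, $I=K\cup\{\gamma\}$ and $K'=-w_I(K)$. Let $D$ be the component of $I$ containing $\gamma$. Let $\chi\in X(P_K)$ and $r=-\langle\chi,\gamma^\vee\rangle$. Assume one of the following:
\begin{itemize}
\item[(1)] $r=0$;
\item[(2)] $\gamma$ is node $a$ of $D=A_{a+b-1}$, and either $r=1$, or $r=2$ and $a\ne b$;
\item[(3)] $\gamma$ is node $k$ of $D=D_{k+m}$, where $m\ge2$ and $k<2m$, and $r=1$.
\end{itemize}
Then $\cH^i(K,\chi)\cong\cH^i(K',w_I\chi)$ as $G$-equivariant $\C[\gl]$-modules, for all $i$.
\end{lem}

\begin{proof}
Put $L=L_I$ and $P^+=P_K\cap L$. Let $P^-\subset L$ be the opposite parabolic subgroup, let $\nl^\pm$ be the nilradicals, and put $Z_0^\pm=L\times^{P^\pm}\nl^\pm$. We write $\chi$ also for the associated line bundles. Conjugation by $w_I$ takes $(P^-,\chi)$ to $(P_{K'}\cap L,w_I\chi)$. Since $\ul_K$ is the preimage of $\nl^+$ under $\mathfrak p_I\to\mathfrak l$, flat base change gives
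\[
R^j\ind_{P_K}^{P_I}\bigl(S^\bullet(\ul_K^*)\otimes\chi\bigr)=\C[\mathfrak p_I]\otimes_{\C[\mathfrak l]}\opH^j(Z_0^+,\chi),
\]
and similarly for $K'$ and $Z_0^-$. So it suffices to show that $\opH^{>0}(Z_0^\pm,\chi)=0$, and that the $\opH^0(Z_0^\pm,\chi)$ are isomorphic $L$-equivariant $\C[\mathfrak l]$-modules.

\emph{Vanishing.} For $Z_0^-$, and for $Z_0^+$ in case (1), apply \eqref{broer} to $L$.

In case (2) we may assume $a\ge b$. By the Cauchy formula, $S^\bullet((\nl^+)^*)$ is a sum of simple $P^+$-modules of highest weights $\tau=(\mu_1,\dots,\mu_a,-\mu_b,\dots,-\mu_1)$, where $\mu$ is a partition with at most $b$ parts. If $\mu_a+\mu_b\ge r$, then $\tau+\chi$ is dominant for $L$. If $\mu_a+\mu_b=r-1$, then $\tau+\chi+\rho$ is orthogonal to $\gamma$. Otherwise $r=2$, $a>b$ and $\mu_b=\dots=\mu_a=0$, and $\tau+\chi+\rho$ is orthogonal to the root $\epsilon_{a-1}-\epsilon_{a+1}$. Bott's theorem gives the vanishing.

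In case (3), $\nl^+/[\nl^+,\nl^+]$ is the space of $k\times2m$ matrices $A$. The function $f=\det(AA^{\mathsf T})$ is a $P^+$-semi-invariant of weight $2(\epsilon_1+\dots+\epsilon_k)$. It defines a divisor $E$ on $Z_0^+$ with $\mathcal O(E)\cong\chi^{\otimes2}$. The Cayley identity \cite[\S2.2]{CSS} reads
\[
\det(\partial\partial^{\mathsf T})f^{s+1}=\prod_{j=0}^{k-1}(2s+2+j)(2s+2m-k+1+j)\cdot f^s .
\]
So all roots of the Bernstein--Sato polynomial of $f$ are at most $-1$. The largest root is minus the log canonical threshold \cite[Thm.~10.6]{Kol}, so $(Z_0^+,\frac12E)$ is Kawamata log terminal. Now $Z_0^+$ has trivial canonical bundle, and it is projective and generically finite over an affine variety. For such a pair, the relative Kawamata--Viehweg theorem \cite[1-2-5, 1-2-6]{KMM} says that a line bundle $\mathbb Q$-linearly equivalent to $\frac12E$ has no higher cohomology. This applies to $\chi$.

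\emph{Sections.} Choose $z$ in the centre of $\mathfrak l_K$ with $\gamma(z)=1$. Put $Z^\pm=L\times^{P^\pm}(\C z+\nl^\pm)$, and let $t:Z^\pm\to\C$ be the coefficient of $z$. Its zero fibre is $Z_0^\pm$. Where $t\ne0$, both varieties are $L/L_K\times\C^\times$, and the proper maps $Z^\pm\to\mathfrak l\times\C$ restrict to the same embedding. These maps are generically finite on the irreducible divisors $Z_0^\pm$. By Zariski's main theorem, $Z^+$ and $Z^-$ are therefore both isomorphic, outside codimension two, to the normalization of their common image.

The two line bundles $\chi$ agree where $t\ne0$. After multiplication by a power of $t$, this identification extends over the generic point of $t=0$. Hence $\opH^0(Z^+,\chi)\cong\opH^0(Z^-,\chi)$ as $L$-equivariant $\C[\mathfrak l][t]$-modules. Finally, each graded piece of $\C[\C z+\nl^\pm]$ is filtered by symmetric powers of $(\nl^\pm)^*$, so $\opH^1(Z^\pm,\chi)=0$. Reducing modulo $t$ thus gives $\opH^0(Z_0^+,\chi)\cong\opH^0(Z_0^-,\chi)$.
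\end{proof}

Any two $W$-conjugate subsets of $\Pi$ are joined by a sequence of steps $K\mapsto K'$ \cite{Ho}. The $G$-invariants of $\cH^0(K,0)$ are the constants. So case (1) shows that \emph{fullness depends only on the $W$-conjugacy class of $K$}, as does $G\cdot\ul_K$.

\subsection{The classical types, $F_4$ and $G_2$}\label{classical}
Say that $x\in\mathfrak{gl}(V)$ \emph{lowers} a flag $(V_i)$ if $xV_i\subseteq V_{i-1}$ for all $i$. Fix the dimensions of the quotients $V_i/V_{i-1}$, and let $\sigma$ be the transpose of the partition they form. The elements lowering some flag of this type form the closure of the class of Jordan type $\sigma$, and an element of that class lowers exactly one such flag. The closure is normal \cite{KP1}. So in type $A$ every subset is full.

In types $B$, $C$, $D$, view $\rho$ as a diagonal operator on the natural module $V$. Its eigenvalues form a progression with difference $1$, symmetric about $0$, with one zero added in the orthogonal case and removed in the symplectic case. Decompose $V$ according to their residues in $\mathbb Z[\frac12]/(l)$. The Levi subgroup preserving this decomposition has root system $\Phi_0$. It lies in the stabilizer $P$ of a self-dual flag whose quotients are the summands, with residue $0$ in the middle. By conjugacy invariance we may use $P$ in place of $P_J$.

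Let the progression have $ml+s$ terms, with $0\le s<l$. In it, $s$ residues occur $m+1$ times and the others $m$ times. By symmetry, $0$ is among the former exactly when $s$ is odd. So $\sigma$ is given by the following table.
\[
\begin{array}{l|cc}
&s\text{ odd}&s\text{ even}\\\hline
\text{orthogonal}&(l^m,s,1)&(l^m,s+1)\\
\text{symplectic}&(l^m,s-1),\ m\text{ even}&(l^{m-1},l-1,s),\ m\text{ odd}
\end{array}
\]
In every case $\gl$ contains elements of Jordan type $\sigma$. The unique flag lowered by such an element equals its own orthogonal flag, so it is a point of $G/P$. Hence the moment map is birational onto the closure of the class of type $\sigma$ in $\gl$.

By Kraft--Procesi \cite[Thm.~16.2]{KP2}, this closure is normal unless $\sigma$ has a minimal degeneration of their type $e$. Such a degeneration requires a nonzero even part in the orthogonal case, and two different odd parts in the symplectic case. Neither occurs in the table, so $J$ is full.

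In types $G_2$ and $F_4$, the type of $J^\vee$ is that of the set of coroots of height $l$, by Lemma~\ref{steinberg}. With a tilde marking short roots, the nonempty cases are:
\[
\begin{array}{c|cccc}
(\Phi,l)&(G_2,5)&(F_4,5)&(F_4,7)&(F_4,9),\ (F_4,11)\\\hline
J&\widetilde A_1&\widetilde A_2+A_1&\widetilde A_1+A_1&\widetilde A_1\\
\text{orbit}&G_2(a_1)&F_4(a_3)&F_4(a_2)&F_4(a_1)
\end{array}
\]
In each case $J$ is conjugate to the set of zeros in the weighted diagram of the even orbit shown \cite[Ch.~8]{CM}. For that set the moment map is the Jacobson--Morozov resolution, which is birational. These orbit closures are normal \cite{Kr,Br2}. So $J$ is full.

\subsection{Type $E$}
Let $\Phi$ have type $E_6$, $E_7$ or $E_8$. Following the strategy of \cite{Br1,So1,JS}, we descend from the nullcone in steps of codimension two.

\begin{lem}\label{vanish}
Let the components of $K\subseteq\Pi$ have types among $A_1,A_2,A_3$, and let $\chi\in X(P_K)$ be a sum of positive roots. Assume one of the following:
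\begin{itemize}
\item[(a)] $|\chi|^2=2$;
\item[(b)] $|\chi|^2=4$, and $\Pi$ has no subset of type $K+A_1$;
\item[(c)] $|\chi|^2=6$, $K$ has type $2A_2+A_1$, and $\Pi$ has no subset of type $K+A_1$.
\end{itemize}
Then $\cH^i(K,\chi)=0$ for $i>0$.
\end{lem}

\begin{proof}
If $\chi$ is dominant, use \eqref{broer}. Otherwise choose $\gamma\in\Pi$ with $r=-\langle\chi,\gamma^\vee\rangle>0$. We claim that Lemma~\ref{move} applies. This suffices, because $(K',w_I\chi)$ satisfies the same hypotheses and $w_I\chi>\chi$, so the process ends at a dominant weight.

Let $\varpi$ be the fundamental weight of $D$ at $\gamma$. The projection of $\chi$ to the span of $D$ is $-r\varpi$. This differs from $\chi$, which is a sum of positive roots. Hence
\[
r^2|\varpi|^2<|\chi|^2\le6 .
\]
Note also that $D\setminus\{\gamma\}$ is a union of components of $K$.

If $D$ had type $E$, then $\gamma$ would be the branch node of $E_6$ or $E_7$. There $|\varpi|^2=6$ or $12$, which is too large.

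If $D$ has type $D$, then $\gamma$ is node $k$ of $D_{k+m}$ with $m\in\{2,3\}$ (up to triality), and $|\varpi|^2=k$. So $K$ has a component $A_3$ or two components $A_1$, which excludes (c). Thus $r^2k<4$, and (3) holds.

If $\gamma$ is node $a$ of $A_{a+b-1}$, then $|\varpi|^2=ab/(a+b)\ge\frac12$. Suppose $r\ge2$. Then (a) is excluded, so $(a,b)\ne(1,1)$. Hence $|\varpi|^2\ge\frac23$ and $r=2$. If $a=b$, then $2a<|\chi|^2$ forces $a=2$ and case (c). But there $K$ has only one component $A_1$. So $a\ne b$, and (2) holds.
\end{proof}

Now let $I\subseteq\Pi$ have a component $D$ of type $A_{2b-1}$, or of type $D_6$, in which case put $b=4$. Let $K$ and $K^+$ be obtained from $I$ by deleting node $b$ and node $b-1$ of $D$, respectively. (If $b=1$, then $K^+=I$.) In the usual coordinates for $D$, put
\[
\chi=\epsilon_1+\dots+\epsilon_b-\epsilon_{b+1}-\dots-\epsilon_{2b}\quad(A_{2b-1}),\qquad
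\chi=\epsilon_1+\dots+\epsilon_4\quad(D_6).
\]
Then $\chi\in X(P_K)$ is a sum of positive roots, and $|\chi|^2$ is $2b$ or $4$, respectively.

\begin{lem}\label{step}
If $K$ is full and $\cH^1(K,\chi)=0$, then $K^+$ is full.
\end{lem}

\begin{proof}
Put $\mathfrak v=\ul_K\cap\ul_{K^+}$. The $B$-module $S^\bullet(\mathfrak v^*)$ has a Koszul resolution with terms $\Lambda^j(\ul_K/\mathfrak v)^*\otimes S^\bullet(\ul_K^*)$, and a similar one for $K^+$. We apply $R\ind_B^G$ to each, using Bott's theorem for the Levi factor and the tensor identity.

The $b$ weights of $(\ul_K/\mathfrak v)^*$ are the $\epsilon_b-\epsilon_i$ with $i>b$ (in type $D_6$, the $\epsilon_4\pm\epsilon_i$ with $i=5,6$). So the first $b$ coordinates of a weight of $\Lambda^j$ are $(0,\dots,0,j)$. Hence $R\ind_B^{P_K}\Lambda^j$ vanishes for $0<j<b$, and for $j=b$ it is $\chi$ in degree $b-1$. This gives an exact sequence
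\[
\cH^0(K,0)\to\ind_B^GS^\bullet(\mathfrak v^*)\to\cH^1(K,\chi)=0 .
\]

The $b-1$ weights of $(\ul_{K^+}/\mathfrak v)^*$ are the $\epsilon_i-\epsilon_b$ with $i<b$. On the block $GL_{b+1}$ or $SO_6$ of $L_{K^+}$, a weight of $\Lambda^j$ is therefore $(-j,0,\dots,0)$. Hence $R\ind_B^{P_{K^+}}\Lambda^j=0$ for $0<j\le b-1$, and $\cH^0(K^+,0)\to\ind_B^GS^\bullet(\mathfrak v^*)$ is bijective. Both maps are restrictions of functions, so they are compatible with the maps from $\C[\gl]$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, II}
By Section~\ref{classical} we may assume that $\Phi$ has type $E$. By Lemma~\ref{steinberg}, $\Phi_J$ has as many roots of height $k$ as $\Phi$ has of height $kl$. Since the partition of the positive roots by height is dual to the exponents, the exponents of $\Phi_J$ are the nonzero numbers $\lfloor m_i/l\rfloor$, where the $m_i$ are those of $\Phi$. Leaving aside $E_8$ with $l=7,9$, it follows that $J$ consists of orthogonal roots except in these cases:
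\[
\begin{array}{c|ccccc}
(\Phi,l)&(E_6,5)&(E_7,7)&(E_7,5)&(E_8,13)&(E_8,11)\\\hline
J&A_2+2A_1&A_2+3A_1&A_3+A_2+A_1&A_2+3A_1&2A_2+2A_1
\end{array}
\]

Take $b=1$ in Lemma~\ref{step} and use Lemma~\ref{vanish}(a). Among subsets with components $A_1,A_2,A_3$, this shows that adding a component $A_1$ preserves fullness. In particular every set of orthogonal simple roots is full. We need five further instances of Lemma~\ref{step}.
\[
\begin{array}{c|c|c|c|c}
\Phi&I&D&K&K^+\\\hline
E_6&\{1,3,4,6\}&A_3&3A_1&A_2+A_1\\
E_7,E_8&\{2,3,5,6,7\}&A_3&4A_1&A_2+2A_1\\
E_7,E_8&\{1,2,3,5,6,7\}&A_3&A_2+3A_1&2A_2+A_1\\
E_7&\{1,2,4,5,6,7\}&A_5&2A_2+A_1&A_3+2A_1\\
E_7&\{2,3,4,5,6,7\}&D_6&A_3+2A_1&A_3+A_2
\end{array}
\]
In no row does the Dynkin diagram have a subset of type $K+A_1$. So $\cH^1(K,\chi)=0$, by Lemma~\ref{vanish}(c) in the fourth row and by Lemma~\ref{vanish}(b) in the others.

In type $E$, subsets of $\Pi$ of the same type are conjugate, except for the types $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$ \cite[Ch.~8]{CM}. So we may go down the table, adding a component $A_1$ between the second and third rows, and conclude that all subsets of the types in the last column are full. Each of the five sets $J$ above is obtained from one of these by adding a component $A_1$. Hence $J$ is full, and $\C[G\times^{P_J}\ul_J]=\C[\cN(\Phi_0)]$. \qed

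\end{document}
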